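\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{thm}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathrm{CH}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\title{Dimension Bounds for $k$-Simplicial $h$-Simple Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polytope is $k$-simplicial if its $k$-faces are simplices, and $h$-simple if
its polar is $h$-simplicial. It has been known since the 1960s that a
$d$-polytope with both properties is a simplex when $k+h>d$. Kalai asked whether
$k=h=5$ already forces a simplex in every dimension.

We combine a counting argument for simplex faces with the hard Lefschetz theorem
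to improve the classical restriction by a constant factor. Our main result
implies that a $k$-simplicial $k$-simple $d$-polytope other than a simplex
satisfies $k\le d/3+O(\sqrt d\log d)$. If it has $n$ vertices and $m$ facets,
then also $k=O(\sqrt d\log n)$ and $k\le 2\log_2(nm)$. For fixed $k$ and
polytopes of unrestricted size, Kalai's question remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a convex polytope of dimension $d$, and let $k,h\ge1$. The polytope is
\emph{$k$-simplicial} if all its faces of dimension at most $k$ are simplices,
and it is \emph{$h$-simple} if its polar is $h$-simplicial. If both conditions
hold, then $P$ has \emph{type $(k,h)$}. A simplex has every type, and we call all
other polytopes \emph{nontrivial}. The first of the following two questions goes
back to Gr\"unbaum's book \cite{Gruenbaum}; see also
\cite[19.5.19]{Kalai97}. The second was raised by Kalai
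\cite{KalaiBlog}; see also \cite{KKM}.

\medskip

\noindent
{\sc Existence of types:} \\
For which $k$, $h$ and $d$ is there a nontrivial $d$-polytope of type $(k,h)$?

\medskip

\noindent
{\sc Diagonal types:} \\
Is there a nontrivial polytope of type $(k,k)$ with $k\ge5$?

\medskip

Simplicial polytopes have type $(d-1,1)$. Paffenholz and Ziegler \cite{PZ}
constructed infinitely many $d$-polytopes of type $(d-2,2)$ for each $d\ge3$. The
half-cube has type $(3,d-3)$, and the $8$-dimensional Wythoff polytope $2_{41}$
has type $(4,4)$. In the other direction, every nontrivial polytope satisfies
\begin{equation}\label{eq:classical}
  k+h\le d ,
\end{equation}
see \cite{Gruenbaum,PZ}. For diagonal types this says $k\le d/2$. We know of no
stronger restriction in the literature that holds in all large dimensions.

This paper gives such restrictions. The proof of \eqref{eq:classical} is local:
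if $k+h>d$, then the simplicial range and the simple range of the face lattice
overlap, and a single face in the overlap shows that $P$ is a simplex. When the
two ranges are far apart, we have to find simplex faces well above dimension $k$.

We find them by counting. If a simplex face is a facet of a non-simplex face,
then it can be reconstructed from any one of many of its subfaces, given one
further vertex and one bit. Hence such faces are rare, provided that $P$ does not
have too many vertices. To remove this proviso we use the hard Lefschetz theorem.
It yields a quotient in which only polynomially many vertices are non-simple, and
the simple vertices can be cut off.

\medskip

\noindent
{\bf Our contributions:}

1. A nontrivial polytope of type $(k,k)$ with $n$ vertices and $m$ facets
satisfies $nm\ge2^{k/2}$, whatever its dimension (Theorem~\ref{thm:nm}). A
nontrivial $d$-polytope of type $(k,h)$ with $n$ vertices satisfies
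$kh=O(d\log^2n)$ (Theorem~\ref{thm:n}).

2. Our main result has no assumption on the numbers of vertices and facets. Every
nontrivial $d$-polytope of type $(k,h)$ satisfies
\[
  2k+h\ \le\ d+r+O\Big(\frac{d\log^2d}{r}\Big)
  \qquad\text{for all } r\in\{1,\dots,h\}
\]
(Theorem~\ref{thm:main}). For diagonal types this lowers the bound $d/2$ to
$d/3+O(\sqrt d\log d)$.

3. If $k\ge2d/3$, then the bound $h\le d-k$ from \eqref{eq:classical} improves to
$h=O(\log^2(d-k+1))$. Moreover, $d\ge k+(2-\varepsilon)h$ whenever
$k\ge h\ge h_0(\varepsilon)$ (Corollary~\ref{cor:unbalanced}).

\medskip

Thus {\sc Diagonal types} has a negative answer for $k\ge(1/3+\varepsilon)d$ in
large dimensions, and for polytopes of size subexponential in $k$. We do not
settle it for a fixed $k$. Our constants are large, so that the dimension bounds
are of interest only asymptotically.

Several related questions have been studied. Polytopes of type $(2,2)$ play a
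central role for the $f$-vectors of $4$-polytopes \cite{EKZ,PZ}. Kalai
\cite{Kalai90} and Kalai, Kleinschmidt and Meisinger \cite{KKM} used linear
inequalities for flag numbers to find small faces and quotients in
high-dimensional polytopes; for recent progress see De Loera et al.\
\cite{DFGLZ}. Theorem~\ref{thm:nm} is an analogue for polytopes of a lemma of
Fredman and Khachiyan \cite{FK}, by which one of two mutually dual monotone
formulas has a term of logarithmic size.

Section~\ref{se:prelim} collects facts on face lattices.
Section~\ref{se:counting} develops the counting argument, and
Section~\ref{se:dimension} proves the bounds in terms of the dimension. Open
questions follow in Section~\ref{se:open}.

\section{Preliminaries}\label{se:prelim}

For the standard facts in this section see \cite{Gruenbaum,Ziegler}. Logarithms
are to base $2$, and $V(P)$ is the vertex set of $P$. The faces of $P$ include
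$P$ and the empty set, which counts as a simplex of dimension $-1$. We write
$F\vee G$ for the smallest face containing $F$ and $G$. A face $G$ is a
\emph{cover} of $F$ if $F$ is a facet of $G$. An $e$-polytope has at least
$2^{e+1}$ faces. It has at least $e+1$ vertices and at least $e+1$ facets, and in
both cases equality holds exactly for simplices.

For faces $F\subseteq G$, the interval $[F,G]$ is the face lattice of a polytope
$G/F$ of dimension $\dim G-\dim F-1$, the \emph{quotient}. The vertices of $P/F$
correspond to the covers of $F$, and its facets correspond to the facets of $P$
containing $F$. We call $F$ \emph{singular} if $P/F$ is not a simplex. The
non-singular vertices are the \emph{simple} ones, which have exactly $d$
neighbors. Since faces and quotients of simplices are simplices, every face of a
singular face is singular. The polytope $P$ is $h$-simple if and only if
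$\dim P/F>h$ for every singular face $F$.

Types are inherited as follows. Let $P$ be a $d$-polytope of type $(k,h)$. A face
of dimension $d-t$ with $t<h$ has type $(k,h-t)$. If $T$ is a face with $i<k$
vertices, then $P/T$ has dimension $d-i$ and type $(k-i,h)$.

The argument behind \eqref{eq:classical} will be needed in a local form.

\begin{lemma}[Local criterion]\label{lem:local}
Let $F$ be a nonempty proper face of a nontrivial $d$-polytope $P$. Then some
cover of $F$ is not a simplex, or some facet of $F$ is singular in $P$.
\end{lemma}

\begin{proof}
Assume that neither holds. Then $F$ is a non-singular simplex face, say with
vertices $y_1,\dots,y_j$. It has exactly $d+1-j$ covers, and each of them has one
additional vertex. Call these vertices $y_{j+1},\dots,y_{d+1}$.

We claim that for each $i$ some facet of $P$ contains all $y_l$ except $y_i$. For
$i>j$, take the appropriate facet of the simplex $P/F$. For $i\le j$, let $F_i$
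be the facet of $F$ opposite to $y_i$. The simplex $P/F_i$ has $d+2-j$ vertices,
so these correspond to $F$ and to the faces $F_i\vee y_l$ with $l>j$. Take the
facet of $P/F_i$ opposite to the vertex given by $F$.

Hence there are affine functions $g_i\ge0$ on $P$ with $g_i(y_l)=\delta_{il}$.
The points $y_l$ are therefore affinely independent, and the $g_i$ are their
barycentric coordinates. It follows that $P=\conv(y_1,\dots,y_{d+1})$, a
contradiction.
\end{proof}

\begin{cor}\label{cor:local}
Let $P$ be a nontrivial $d$-polytope of type $(k,h)$.
\begin{enumerate}
\item For each $i\in\{0,\dots,k-1\}$ there is a singular face with $i$ vertices.
In particular, $k+h\le d$.
\item If $k\ge2$, then no two simple vertices of $P$ are adjacent.
\end{enumerate}
\end{cor}

\begin{proof}
Note that $k<d$. Lemma~\ref{lem:local}, applied to a face of dimension $k-1$,
gives a singular face with $k-1$ vertices. Its faces are singular, and its
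quotient has dimension $d-k+1>h$. For (2), apply the lemma to an edge.
\end{proof}

Part (2) also appears in \cite[Appendix~A]{CPS}. Finally, face lattices are
relatively complemented (cf.\ \cite{Bjoerner}). We include the short argument.

\begin{lemma}\label{lem:complement}
For faces $T\subseteq E\subseteq F$ there is a face $C$ with $C\cap E=T$ and
$C\vee E=F$.
\end{lemma}

\begin{proof}
Choose $C\subseteq F$ maximal with $C\cap E=T$. If $C\vee E\ne F$, then
$(C\vee E)/C$ misses a vertex of $F/C$. So $C$ has a cover $C'\subseteq F$ with
$C'\cap(C\vee E)=C$. Then $C'\cap E=T$, contrary to maximality.
\end{proof}

\section{A counting approach to the {\sc Existence of types} problem}
\label{se:counting}

We begin with the simplest form of the counting argument, which does not involve
the dimension.

\begin{thm}\label{thm:nm}
A nontrivial polytope of type $(k,k)$ with $n$ vertices and $m$ facets satisfies
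$nm\ge2^{k/2}$.
\end{thm}

\begin{proof}
Let $f$ be the number of faces and put $\theta=2^{-(k+3)/2}$. We first show that
at most $n\theta f$ faces are not simplices.

Let $F$ be such a face, and let $E\subseteq F$ be a minimal non-simplex face. Its
dimension $e$ is at least $k+1$. By Radon's theorem there are disjoint sets
$X,X'\subseteq V(E)$ with $|X|\le e/2+1$ whose convex hulls meet. The set $X$
lies in no proper face of $E$. Otherwise $\conv X$ would be a face, because $E$
is simplicial, and this face would contain a point of $X'$.

Shrink $X$ to a minimal set lying in no proper face of $E$, and pick $v\in X$.
Then $T=\conv(X\setminus\{v\})$ is a face with $T\vee v=E$ and $\dim E/T\ge e/2$.
So there are at least $2^{e/2+1}\ge1/\theta$ faces $T'$ with
$T\subseteq T'\subseteq E$. For each of them Lemma~\ref{lem:complement} gives a
face $C$ with $C\cap E=T'$ and $C\vee E=F$. These faces $C$ are distinct and
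satisfy $C\vee v=F$. A pair $(C,v)$ determines $F$, and there are at most $nf$
pairs. This proves the claim.

By polarity, at most $m\theta f$ faces are singular. Every face has at most $m$
facets and at most $n$ covers, so Lemma~\ref{lem:local} yields
$f-2\le2nm\theta f$. As $f\ge8$, we obtain $nm\ge3/(8\theta)\ge2^{k/2}$.
\end{proof}

The number of facets can be exponential in the dimension even if there are few
vertices. The next statement avoids it. Throughout, let
\[
  s(n)=\lceil7\log n\rceil+5 .
\]

\begin{thm}\label{thm:n}
A nontrivial $d$-polytope of type $(k,h)$ with at most $n$ vertices satisfies
$kh\le64\,s(n)^2\,d$.
\end{thm}

For the proof we count simplex faces only. Given a polytope, let $a_j$ be the
number of its simplex faces with $j$ vertices. Let $b_j$ be the number of those
among them that have a cover which is not a simplex. In a $k$-simplicial polytope
$b_j=0$ for $j\le k$.

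\begin{lemma}[Encoding]\label{lem:encoding}
Consider a $k$-simplicial polytope with at most $n$ vertices, and let $s\ge1$ be
an integer with $k\ge16s^2$. Then for all $j>k$,
\[
  \Big(\frac{k}{16s^2}\Big)^{s}\,b_j\ \le\ 2n\,a_{j-s}.
\]
\end{lemma}

\begin{proof}
For every non-simplex face $F$, fix a linear function that takes distinct values
on the vertices of a polar polytope $F^*$. This orders the facets of $F$, as in a
line shelling \cite{BM}.

Let $A$ be a face counted by $b_j$, and choose a non-simplex cover $F$ of $A$.
For $y\in V(A)$, let $A_y\neq A$ be the other facet of $F$ containing
$V(A)\setminus\{y\}$. Let $g_y$ be the affine function on $\aff F$ that vanishes
on $A_y$ and has $g_y(y)=1$. Let $\varphi$ be an affine function on $\aff F$ that
vanishes on $A$ and is positive on $F\setminus A$. The vertices of $F$ outside
$A$ are called \emph{outer}. To an outer vertex $w$ we associate the vector
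\[
  \bar w\in\R^{V(A)},\qquad \bar w_y=g_y(w)/\varphi(w)\ge0 .
\]
For a nonempty set $S\subseteq V(A)$ we use two notions.
\begin{itemize}
\item $S$ is \emph{admissible} for an outer vertex $v$ if some convex combination
$x$ of the vectors $\bar w$ satisfies $x_y<\bar v_y$ for all $y\in S$.
\item $S$ is \emph{monotone} if the facets $A_y$ with $y\in S$ all precede $A$ or
all follow $A$ in the fixed order.
\end{itemize}

\smallskip
\emph{Step 1: Decoding.} Let $S$ be monotone and admissible for $v$, and put
$C=\conv(V(A)\setminus S)$. We claim that $C\vee v=F$. Otherwise a facet $G$ of
$F$ contains $C$ and $v$. Let $g$ be an affine function which is nonnegative on
$F$ and vanishes there exactly on $G$. The function $g-\sum_y g(y)g_y$ vanishes
on $A$, and $g(y)=0$ for $y\notin S$. Thus
\[
  g=c\,\varphi+\sum_{y\in S}g(y)\,g_y
\]
for some $c\in\R$. The numbers $g(y)\ge0$ are not all zero, because $G\ne A$.
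Since $g(w)/\varphi(w)\ge0$ for every outer vertex $w$, we arrive at the
contradiction
\[
  0\ \le\ c+\sum_{y\in S}g(y)\,x_y\ <\ c+\sum_{y\in S}g(y)\,\bar v_y\ =\ 0 .
\]

The facets of $F$ containing $C$ are the vertices of a face of $F^*$. In this
face, the neighbors of $A$ are the $A_y$ with $y\in S$. A local optimum of a
linear function on a polytope is global, so $A$ is the first or the last facet of
$F$ containing $C$. Consequently $C$, $v$ and one bit determine $F$, $A$ and $S$.
For $|S|=s$ there are at most $2n\,a_{j-s}$ such codes. It remains to find, for
each $A$, at least $(k/(16s^2))^s$ monotone sets of size $s$, each of which is
admissible for some outer vertex.

\smallskip
\emph{Step 2: An outer vertex with many positive coordinates.} Choose a minimal
face $D\subseteq A$ that has a non-simplex cover $E\subseteq F$. Since
$\dim E\ge k+1$, the simplex $D$ has at least $k+1$ vertices. We have
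$E\cap A=D$, and $E$ is not a pyramid over $D$. So $E$ contains two distinct
outer vertices $v$ and $v'$.

Let $y\in V(D)$, and let $D_y$ be the facet of $D$ opposite to $y$. The face
$A_y\cap E$ contains $D_y$ but not $y$. It is therefore either $D_y$ or a cover
of $D_y$, and in the second case it is a simplex by the minimality of $D$. Hence
$A_y$ contains at most one of $v$ and $v'$. After exchanging $v$ and $v'$ if
necessary, $\bar v_y>0$ holds for at least half of the $y\in V(D)$. Halving once
more, we get a monotone set $Y$ with
\[
  |Y|\ge k/4\qquad\text{and}\qquad \bar v_y>0\ \text{ for all }y\in Y .
\]
All nonempty subsets of $Y$ are monotone.

\smallskip
\emph{Step 3: Many admissible sets.} For $y\in Y$ choose an outer vertex
$w^{(y)}$ of $A_y$, so that $\bar w^{(y)}_y=0$. Put
\[
  N(y)=\{z\in Y\mid \bar w^{(y)}_z>\bar v_z\}
  \qquad\text{and}\qquad t=\frac{k}{16s}\ge s .
\]
Suppose first that $|N(y)|\ge t$ for some $y$. Every $s$-subset of $N(y)$ is
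admissible for $w^{(y)}$, with $x=\bar v$. There are at least
$(t/s)^s=(k/(16s^2))^s$ such subsets.

Now suppose that $|N(y)|<t$ for all $y\in Y$. Choose $y_1,\dots,y_s\in Y$
successively such that $y_l\notin\{y_i\}\cup N(y_i)$ for $i<l$. At each step
there are at least $k/4-2st=k/8$ choices. For $\varepsilon>0$ consider
\[
  \sum_{i=1}^s\varepsilon^i\big(\bar w^{(y_i)}_{y_l}-\bar v_{y_l}\big).
\]
The terms with $i<l$ are nonpositive, the term with $i=l$ equals
$-\varepsilon^l\bar v_{y_l}$, and the remaining terms are
$O(\varepsilon^{l+1})$. For small $\varepsilon$ the sum is therefore negative for
every $l$. So $\{y_1,\dots,y_s\}$ is admissible for $v$, with
$x=\sum_i\varepsilon^i\bar w^{(y_i)}/\sum_i\varepsilon^i$. This gives at least
$(k/8)^s/s!\ge(k/(16s^2))^s$ sets.
\end{proof}

Call a face $A$ \emph{robust} if every face that contains $A$ and has dimension
at most $\dim A+5$ is a simplex. The margin $5$ will be used in
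Lemma~\ref{lem:cut}.

\begin{prop}\label{prop:robust}
Let $Q$ be a nontrivial $k$-simplicial $d$-polytope with at most $n$ vertices,
and let $s=s(n)$. If $k\ge32s^2$, then $Q$ has a robust singular face $A$ with
$\dim Q/A\le64s^2d/k$.
\end{prop}

\begin{proof}
Put $\lambda=k/(32s^2)$, so that $1\le\lambda\le n$. Choose $j$ such that
$a_j\lambda^j$ is maximal. Then $1\le j\le d$, because $a_0=1<a_1\lambda$ and $Q$
is not a simplex. For $i>k$, Lemma~\ref{lem:encoding} gives
$(2\lambda)^sb_i\le2n\,a_{i-s}\le2n\,\lambda^{j-i+s}a_j$. Hence
\begin{equation}\label{eq:rare}
  b_i\le2n^2\,2^{-s}a_j\qquad\text{for all }i\ge j-1 .
\end{equation}

Let $F$ be a simplex face with $j$ vertices that has a non-robust facet $A$.
Follow a chain of at most five covers from $A$ to a non-simplex face, and let
$A'$ be the last simplex in the chain. Then $A'$ is counted by $b_i$ for some
$i\in\{j-1,\dots,j+3\}$. We recover $F$ from $A'$ by deleting $i-j+1\le4$
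vertices and adding one. By \eqref{eq:rare}, the number of such faces $F$ is at
most
\[
  5\cdot n^5\cdot2n^2\,2^{-s}a_j\ <\ a_j/2 .
\]

So at least $a_j/2$ simplex faces $F$ with $j$ vertices have only robust facets.
Each of them has at least $d+1-j$ covers, and all these covers are simplices. In
particular, $j+1\le d$. Double counting and the choice of $j$ give
\[
  (d+1-j)\,\frac{a_j}{2}\ \le\ (j+1)\,a_{j+1}\ \le\ \frac{d\,a_j}{\lambda}.
\]
By Lemma~\ref{lem:local}, any such $F$ has a singular facet $A$. This face is
robust, and $\dim Q/A=d+1-j\le2d/\lambda=64s^2d/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:n}]
If $k<32\,s(n)^2$, the statement follows from $h<d$. Otherwise the singular face
$A$ from Proposition~\ref{prop:robust} has a quotient of dimension greater than
$h$, and so $h<64\,s(n)^2d/k$.
\end{proof}

\section{Bounds in terms of the dimension}\label{se:dimension}

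We now remove the dependence on the number of vertices. The aim is to pass to a
quotient with few singular vertices and to extend Theorem~\ref{thm:n} to that
situation.

\subsection{The hard Lefschetz theorem}

Let $\Sigma$ be the boundary complex of a simplicial $d$-polytope, and let
$\Sigma_j$ be the set of its faces with $j$ vertices. Realize the polytope with
rational vertices and with the origin in its interior. Its face fan defines a
projective toric variety. Let $\CH^j$ be the rational Chow group of this variety
in codimension $j$, and let $\omega\colon\CH^{j-1}\to\CH^j$ be multiplication by
an ample class. We need only the following properties.

\begin{prop}[{\cite{FS,Stanley}; see also \cite[Chapter~5]{Fulton}}]
\label{prop:lefschetz}
Let $1\le j\le d$.
\begin{enumerate}
\item The vector space $\CH^j$ has a presentation with one generator $[\sigma]$
for each $\sigma\in\Sigma_j$ and with $d-j+1$ relations for each
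$\tau\in\Sigma_{j-1}$. The relations for $\tau$ involve only faces
$\sigma\supset\tau$. The space $\CH^0$ is spanned by $[\emptyset]$.
\item For $\tau\in\Sigma_{j-1}$, the class $\omega[\tau]$ is a linear combination
of the classes $[\sigma]$ with $\sigma\supset\tau$.
\item If $j>d/2$, then $\omega\colon\CH^{j-1}\to\CH^j$ is surjective.
\end{enumerate}
\end{prop}

Statement (3) is a consequence of the hard Lefschetz theorem. It implies an
inequality of Gr\"unbaum--Kalai--Sarkaria type. This implication is due to Kalai
\cite{Kalai91}, and we recall it in the form given by Adiprasito
\cite{Adiprasito}.

\begin{cor}\label{cor:gks}
Let $K$ be a set of proper simplex faces of a $d$-polytope that is closed under
taking faces, and let $\kappa_j$ be the number of its members with $j$ vertices.
Then $\kappa_j\le(d-j+2)\,\kappa_{j-1}$ for $d/2<j\le d$.
\end{cor}

\begin{proof}
The vertices of a simplex face are affinely independent, so they still span a
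face after a sufficiently small perturbation of all vertices. We may therefore
regard $K$ as a subcomplex of a complex $\Sigma$ as above.

Let $\CH^j(K)$ be the quotient of $\CH^j$ by the classes of the faces outside
$K$. In this quotient the relations for $\tau\notin K$ are trivial. By (2) and
(3), $\omega$ induces a surjection $\CH^{j-1}(K)\to\CH^j(K)$. Thus
\[
  \kappa_j-(d-j+1)\,\kappa_{j-1}\le\dim\CH^j(K)\le\dim\CH^{j-1}(K)\le\kappa_{j-1}.
  \qedhere
\]
\end{proof}

\subsection{The main inequality}

Put $L(d)=2^{16}\,d\log^2d$. We have not tried to optimize the constant.

\begin{thm}\label{thm:main}
Let $P$ be a nontrivial $d$-polytope of type $(k,h)$. Then
\[
  2k+h\ \le\ d+r+\frac{L(d)}{r}\qquad\text{for all }r\in\{1,\dots,h\}.
\]
In particular, if $k=h$, then $k\le d/3+256\sqrt d\,\log d$.
\end{thm}

By polarity, the roles of $k$ and $h$ can be exchanged.

We will apply Corollary~\ref{cor:gks} to singular faces only, in order to obtain
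a nontrivial quotient. This gives no bound on the number of simple vertices of
the quotient. We therefore first show how to remove them.

\begin{lemma}[Cutting off simple vertices]\label{lem:cut}
Let $P$ be a nontrivial $d$-polytope of type $(k,h)$ with $k\ge2$ and with more
than $3(d+1)$ vertices. Let $Q$ be the convex hull of the singular vertices of
$P$.
\begin{enumerate}
\item $Q$ is a nontrivial $k$-simplicial $d$-polytope.
\item Every robust singular face $A$ of $Q$ satisfies $\dim Q/A>h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be a simple vertex of $P$. By Corollary~\ref{cor:local}, its $d$
neighbors are singular. They span a $(d-1)$-simplex $\Phi_v\subseteq Q$. Put
$H_v=\aff\Phi_v$, and let $H_v^-$ be the closed halfspace bounded by $H_v$ that
does not contain $v$. The polytope $P$ lies in the simplicial cone spanned by the
edges at $v$. Hence the part of $P$ on the other side of $H_v$ is the simplex
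$\conv(\Phi_v\cup\{v\})$. In particular, $P\cap H_v=\Phi_v$, and $v$ is the only
vertex outside $H_v^-$.

Let $W\subseteq V(P)\setminus\{v\}$ contain the neighbors of $v$. Every segment
from $v$ to a point of $\conv W$ meets $H_v$ in a point of $\Phi_v$, and so
$\conv(W\cup\{v\})\cap H_v^-=\conv W$. Deleting the simple vertices one at a
time, we obtain
\begin{equation}\label{eq:Q}
  Q=P\cap\bigcap_{v\text{ simple}}H_v^- .
\end{equation}

To (1): If $Q$ were a simplex, there would be at most $d+1$ singular vertices and
at most $d+1$ candidates for $\Phi_v$. Each candidate belongs to at most two
simple vertices, one on each side. Then $P$ would have at most $3(d+1)$ vertices.
So $Q$ is not a simplex. If $\dim Q<d$, then there is a simple vertex $v$, and
$Q=\Phi_v$ is a simplex. Thus $\dim Q=d$.

Let $B$ be a nonempty face of $Q$, and let $\widehat B$ be the smallest face of
$P$ containing it. If $B\subseteq H_v$ for some $v$, then $B$ is a face of the
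simplex $\Phi_v$. In this case it lies in the face of $P$ spanned by the edges
from $v$ to $V(B)$, which has dimension $\dim B+1$. Otherwise $P$ and $Q$ agree
near a relative interior point of $B$, so $\dim\widehat B=\dim B$. Since
$V(B)\subseteq V(\widehat B)$, the face $B$ is then a simplex if $\dim B\le k$.
This proves (1), and in both cases
\begin{equation}\label{eq:hat}
  \dim\widehat B\le\dim B+1 .
\end{equation}

To (2): Assume that $c=\dim Q/A\le h$. The simplex $A$ has $d-c$ vertices. Let
$\mathcal G$ be the set of facets of $P$ containing $A$. As
$\dim P/\widehat A\le c\le h$, the quotient $P/\widehat A$ is a simplex, and
$|\mathcal G|\le c+1$. On the other hand, $A$ is singular in $Q$ and hence lies
in at least $c+2$ facets of $Q$. By \eqref{eq:Q}, one of them is of the form
$\Phi_v$. Let $q_1,\dots,q_c$ be the vertices of $\Phi_v$ outside $A$. Let
$G_i\in\mathcal G$ be the facet of $P$ that contains $v$ and all its neighbors
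except $q_i$.

The face $A$ has at least $c+2$ covers in $Q$. All of them are simplices, and
exactly $c$ of them lie in $\Phi_v$. So there are two distinct vertices $w,w'$ of
$Q$ outside $\Phi_v$, each of which spans a cover of $A$ together with $A$. These
covers have dimension $d-c$. By \eqref{eq:hat}, each of them lies in at least
$c-1$ facets of $P$, and these facets belong to $\mathcal G$. Thus at most two
members of $\mathcal G$ miss $w$, and at most two miss $w'$. The set
\[
  I=\big\{i\in\{1,\dots,c\}\ \big|\ \{w,w'\}\not\subseteq G_i\big\}
\]
therefore has at most four elements.

Consider the face $Z=Q\cap\bigcap_{i\notin I}G_i$ of $Q$. The facets $G_i$ pass
through the simple vertex $v$, so their normals are linearly independent. Hence
\[
  \dim Z\le d-c+|I|\le\dim A+5 .
\]
The face $Z$ contains $A$, the vertices $q_i$ with $i\in I$, and $w$ and $w'$. It
has at least $d-c+|I|+2$ vertices and is not a simplex. This contradicts the
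robustness of $A$.
\end{proof}

\begin{cor}\label{cor:singular}
Let $n\ge3(d+1)$. A nontrivial $d$-polytope of type $(k,h)$ with at most $n$
singular vertices satisfies $kh\le64\,s(n)^2\,d$.
\end{cor}

\begin{proof}
We may assume that $k\ge32\,s(n)^2$ and, by Theorem~\ref{thm:n}, that there are
more than $3(d+1)$ vertices. Apply Proposition~\ref{prop:robust} to the polytope
$Q$ from Lemma~\ref{lem:cut}. The resulting face $A$ satisfies
$h<\dim Q/A\le64\,s(n)^2d/k$.
\end{proof}

\begin{prop}\label{prop:half}
A nontrivial $d$-polytope $P$ of type $(k,h)$ satisfies $(2k-d)\,h\le L(d)$.
\end{prop}

\begin{proof}
We may assume that $2k>d$. Then $d\ge3$, and $i=\lfloor d/2\rfloor$ is at most
$k-1$. Let $K$ be the set of singular simplex faces of $P$. It is closed under
taking faces. We have $\kappa_i\ge1$ by Corollary~\ref{cor:local}, and
$\kappa_{i+1}\le(d-i+1)\,\kappa_i$ by Corollary~\ref{cor:gks}. So some $T\in K$
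with $i$ vertices has at most $(i+1)(d-i+1)\le d^2$ covers in $K$.

All covers of $T$ are simplices, since they have dimension $i\le k$. Hence $P/T$
has at most $d^2$ singular vertices. It is a nontrivial polytope of type
$(k-i,h)$ and dimension $\lceil d/2\rceil$. As $d^2\ge3(\lceil d/2\rceil+1)$ and
$s(d^2)\le20\log d$, Corollary~\ref{cor:singular} gives
\[
  (2k-d)\,h\le2(k-i)\,h\le2\cdot64\cdot400\,d\log^2d\le L(d). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first statement we may take $k$ as large as possible. Then $P$ has a
non-simplex face of dimension $k+1$. Put $d'=d-h+r$. By \eqref{eq:classical} we
have $k+1\le d'\le d$, so this face lies in a face $B$ of dimension $d'$. The
polytope $B$ is nontrivial and has type $(k,r)$. Proposition~\ref{prop:half}
gives $(2k-d')\,r\le L(d')\le L(d)$, which is the asserted inequality.

Now let $P$ have type $(k,k)$, and put $\ell=\sqrt{L(d)}=256\sqrt d\log d$. If
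$k\le\ell$, there is nothing to show. Otherwise take $r=\lceil\ell\rceil$ to
obtain $3k\le d+2\ell+1\le d+3\ell$.
\end{proof}

\subsection{Unbalanced types and examples}

When $k$ is close to $d$, passing to a quotient replaces the dimension in the
error term by $d-k$.

\begin{cor}\label{cor:unbalanced}
Let $P$ be a nontrivial $d$-polytope of type $(k,h)$.
\begin{enumerate}
\item If $k\ge2d/3$, then $h\le3\cdot2^{16}\log^2\big(3(d-k)\big)$.
\item For every $\varepsilon\in(0,1]$ there is an $h_0$, depending only on
$\varepsilon$, such that $k\ge h\ge h_0$ implies $d\ge k+(2-\varepsilon)h$.
\end{enumerate}
\end{cor}

\begin{proof}
To (1): We have $0\le3k-2d\le k-1$, so there is a singular face with $3k-2d$
vertices. Its quotient is nontrivial, of dimension $3(d-k)$ and of type
$(2(d-k),h)$. Proposition~\ref{prop:half} yields $(d-k)\,h\le L(3(d-k))$.

To (2): Suppose that $k\ge h$ and $d<k+(2-\varepsilon)h$. If $k\ge2d/3$, then
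$h\le3\cdot2^{16}\log^2(6h)$ by (1). Otherwise $d<3(d-k)<6h$, and
Theorem~\ref{thm:main} with $r=\lceil\varepsilon h/2\rceil$ gives
\[
  \varepsilon h\ <\ 2k+h-d\ \le\ \frac{\varepsilon h}{2}+1
  +\frac{2L(6h)}{\varepsilon h}.
\]
In both cases $h$ is bounded in terms of $\varepsilon$.
\end{proof}

Two examples show where the individual steps are close to optimal.

\begin{example}
Let $Q$ be the join of $t$ bipyramids over a $k$-simplex. It is $k$-simplicial,
has dimension $d=t(k+2)-1$, and has $t(k+3)$ vertices. A simplex face $A$ of $Q$
meets each bipyramid in a proper face, so $\dim Q/A\ge t-1$. The bound in
Proposition~\ref{prop:robust} is therefore optimal up to a factor $O(\log^2n)$.
\end{example}

\begin{example}
For $d\ge5$ let $P$ be the polar of the $d$-dimensional half-cube. It has type
$(d-3,3)$, so Proposition~\ref{prop:half} is optimal up to a factor
$O(\log^2d)$ when $k$ is close to $d$. The polytope $P$ has $2d$ singular
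vertices and $2^{d-1}$ simple ones, and the polytope $Q$ of Lemma~\ref{lem:cut}
is a cross-polytope. Thus a polynomial bound on the number of singular vertices
does not yield one on the number of all vertices.
\end{example}

\section{Open questions}\label{se:open}

The main remaining question is whether some constant $k$ forces every polytope of
type $(k,k)$ to be a simplex. A natural intermediate goal is $k=o(d)$. By
Theorem~\ref{thm:n}, nontrivial polytopes of type $(k,k)$ with
$k\ge\varepsilon d$ would need $2^{\Omega(\varepsilon\sqrt d)}$ vertices. Our
constant $1/3$ comes from the threshold $d/2$ in Corollary~\ref{cor:gks}, and
cyclic polytopes show that this threshold cannot be lowered.

Does Proposition~\ref{prop:robust} hold with a power of $\log d$ in place of
$s(n)$, for any number of vertices? This would bound $k$ by $\sqrt d$ times a
power of $\log d$ for diagonal types.

Finally, can the bound in Corollary~\ref{cor:unbalanced}(1) be replaced by a
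constant? The polar half-cubes show that such a constant is at least $3$.

\begin{thebibliography}{99}

\bibitem{Adiprasito}
K.~Adiprasito.
\newblock Combinatorial Lefschetz theorems beyond positivity.
\newblock arXiv:1812.10454, 2018.

\bibitem{Bjoerner}
A.~Bj\"orner.
\newblock On complements in lattices of finite length.
\newblock {\em Discrete Math.}, 36:325--326, 1981.

\bibitem{BM}
H.~Bruggesser and P.~Mani.
\newblock Shellable decompositions of cells and spheres.
\newblock {\em Math. Scand.}, 29:197--205, 1971.

\bibitem{CPS}
F.~Castillo, G.~Pineda-Villavicencio, and J.~A. Samper.
\newblock Equifacetted polytopes whose facets are products of simplices: The
simplicial prism case.
\newblock arXiv:2610.32035, 2026.

\bibitem{DFGLZ}
J.~A. De~Loera, E.~X. Fang, S.~Guo, J.~Lu, and H.~Zheng.
\newblock On unavoidable faces of high-dimensional polytopes.
\newblock arXiv:2609.00397, 2026.

\bibitem{EKZ}
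D.~Eppstein, G.~Kuperberg, and G.~M. Ziegler.
\newblock Fat 4-polytopes and fatter 3-spheres.
\newblock In {\em Discrete Geometry}, pages 239--265. Dekker, New York, 2003.

\bibitem{FK}
M.~L. Fredman and L.~Khachiyan.
\newblock On the complexity of dualization of monotone disjunctive normal forms.
\newblock {\em J. Algorithms}, 21:618--628, 1996.

\bibitem{Fulton}
W.~Fulton.
\newblock {\em Introduction to Toric Varieties}.
\newblock Princeton University Press, 1993.

\bibitem{FS}
W.~Fulton and B.~Sturmfels.
\newblock Intersection theory on toric varieties.
\newblock {\em Topology}, 36:335--353, 1997.

\bibitem{Gruenbaum}
B.~Gr\"unbaum.
\newblock {\em Convex Polytopes}.
\newblock Interscience, London, 1967. Second edition, Springer, New York, 2003.

\bibitem{Kalai90}
G.~Kalai.
\newblock On low-dimensional faces that high-dimensional polytopes must have.
\newblock {\em Combinatorica}, 10:271--280, 1990.

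\bibitem{Kalai91}
G.~Kalai.
\newblock The diameter of graphs of convex polytopes and $f$-vector theory.
\newblock In {\em Applied Geometry and Discrete Mathematics}, pages 387--411.
Amer. Math. Soc., Providence, 1991.

\bibitem{Kalai97}
G.~Kalai.
\newblock Polytope skeletons and paths.
\newblock In {\em Handbook of Discrete and Computational Geometry}. CRC Press,
Boca Raton, 1997.

\bibitem{KalaiBlog}
G.~Kalai.
\newblock Five open problems regarding convex polytopes.
\newblock Blog post, {\em Combinatorics and more}, 2008.

\bibitem{KKM}
G.~Kalai, P.~Kleinschmidt, and G.~Meisinger.
\newblock Flag numbers and FLAGTOOL.
\newblock In {\em Polytopes -- Combinatorics and Computation}, DMV Seminar~29,
pages 75--103. Birkh\"auser, Basel, 2000.

\bibitem{PZ}
A.~Paffenholz and G.~M. Ziegler.
\newblock The $E_t$-construction for lattices, spheres and polytopes.
\newblock {\em Discrete Comput. Geom.}, 32:601--621, 2004.

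\bibitem{Stanley}
R.~P. Stanley.
\newblock The number of faces of a simplicial convex polytope.
\newblock {\em Adv. Math.}, 35:236--238, 1980.

\bibitem{Ziegler}
G.~M. Ziegler.
\newblock {\em Lectures on Polytopes}.
\newblock Springer, New York, 1995.

\end{thebibliography}

\end{document}
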